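\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{cite,enumerate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\Early}{\mathrm{Early}}
\newcommand{\Late}{\mathrm{Late}}

\begin{document}
\title{Edge-Fault-Tolerant $7$-Spanners Without the Girth Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known lower bounds for edge-fault-tolerant spanners are obtained by blowing up graphs of high girth, so they are only as strong as the available cases of the Erd\H{o}s girth conjecture. The first stretch at which this is a problem is $7$. There the conjecture predicts that tolerating $f$ edge faults takes more than the trivial $\Theta(fn)$ edges for all $f = o(n^{2/5})$, but this was known only for $f = o(n^{1/3})$. We prove the prediction unconditionally: for $f \le n^{2/5}$, there are $n$-vertex graphs in which every $f$-edge-fault-tolerant $7$-spanner has $f^{7/12} n^{7/6-o(1)}$ edges. The construction starts from a graph with many $8$-cycles and, rather than removing them, arranges that a few faults next to any edge destroy all the $8$-cycles through it. To complement this, we show that $O(fn/\epsilon)$ edges suffice when $f \ge n^{2/5+\epsilon}$, so the exponent $2/5$ is exact.
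\end{abstract}

\section{Introduction}

A subgraph $H$ of a (possibly weighted) graph $G$ is a \emph{$t$-spanner} of $G$ if
\[
d_H(u,v) \le t \cdot d_G(u,v)
\]
for every pair of vertices $u,v$~\cite{PS89}. The parameter $t$ is the \emph{stretch}. How sparse a spanner can be is really a question about girth. Write $\gamma(n,2k)$ for the largest number of edges in an $n$-vertex graph that has no cycle of length at most $2k$.

\begin{theorem}[\cite{ADDJS93}] \label{thm:ADDJS}
Every weighted $n$-vertex graph has a $(2k-1)$-spanner with at most $\gamma(n,2k) = O(n^{1+1/k})$ edges, and some $n$-vertex graph needs $\gamma(n,2k)$ edges.
\end{theorem}

The girth conjecture of Erd\H{o}s~\cite{Erd64} asserts that $\gamma(n,2k) = \Omega(n^{1+1/k})$. It is known only for $k \in \{1,2,3,5\}$. In the first open case, $k=4$, the best lower bound is still the $\Omega(n^{6/5})$ given by generalized hexagons~\cite{Ben66}, and it has been suggested that the conjecture is false there~\cite{Con21}.

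Networks lose links and nodes, and so one often wants a spanner that keeps working after failures~\cite{LNS98,CLPR10}. We call $H$ an \emph{$f$-edge-fault-tolerant ($f$-EFT) $t$-spanner} of $G$ if $H \setminus F$ is a $t$-spanner of $G \setminus F$ for every set $F$ of at most $f$ edges. Vertex fault tolerance is defined in the same way.

For vertex faults the problem again reduces to girth. The optimal size is $\Theta(f^2 \gamma(n/f,2k))$~\cite{BDPW18,BP19}. Dinitz and Robelle~\cite{DR20} came within a factor of $k$ of the resulting $O(f^{1-1/k}n^{1+1/k})$ bound in polynomial time, and that factor was later removed~\cite{BDR21}.

Edge faults are less well understood, and~\cite{DR20} ends by asking for the right bound. Bodwin, Dinitz, Parter, and Vassilevska Williams~\cite{BDPW18} replaced each vertex of a high-girth graph by $\sqrt f$ copies. Together with the trivial bound coming from $f$-regular graphs, this gives a lower bound of
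\begin{equation} \label{eq:blowup}
\Omega\left(f \cdot \gamma(n/\sqrt f, 2k) + fn\right),
\end{equation}
which is $\Omega(f^{1/2-1/(2k)} n^{1+1/k} + fn)$ under the girth conjecture. For fixed $k$, Bodwin, Dinitz, and Robelle~\cite{BDR22} matched this when $k$ is odd and proved an upper bound of $O(f^{1/2} n^{1+1/k} + fn)$ when $k$ is even. They also made the lower bound unconditional for $k=7$ and $f = \Omega(n^{1/11})$, by blowing up an unbalanced high-girth graph, the generalized octagon. More recently, Bodwin and Lopez~\cite{BL26} avoided the girth conjecture for all $k$, but in the stronger \emph{degree}-fault model, where the total number of faults is not limited.

Since $\Omega(fn)$ edges are always needed, a basic question is how large $f$ has to be before $O(fn)$ edges are enough. The results above answer this unconditionally for stretch $3$, $5$, $9$, and $13$. For stretch $7$ they only place the threshold between $n^{1/3}$ and $n^{1/2}$. The girth conjecture would raise the lower end to $n^{2/5}$.

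\subsection{Our Results and Techniques}

Our main result reaches $n^{2/5}$ with no conjecture. Throughout the paper we write
\[
\lambda = n / f^{5/2}.
\]

\begin{theorem} \label{thm:main}
There is a constant $c$ such that for all integers $n \ge 2$ and $1 \le f \le n^{2/5}$, there is an unweighted $n$-vertex graph in which every $f$-EFT $7$-spanner has
\[
\Omega\left( fn \cdot \lambda^{1/6} e^{-c\sqrt{\ln \lambda}} \right) = f^{7/12} n^{7/6 - o(1)}
\]
edges. In particular, $\omega(fn)$ edges are needed whenever $f = o(n^{2/5})$.
\end{theorem}

The best previous unconditional bound is $\Omega(f^{2/5} n^{6/5} + fn)$, obtained by using the generalized hexagon in~\eqref{eq:blowup}. Theorem~\ref{thm:main} is polynomially larger for all $f$ between $n^{2/11+\epsilon}$ and $n^{2/5-\epsilon}$. At $f = n^{1/3}$, for example, it raises the bound from $n^{4/3}$ to $n^{49/36-o(1)}$, where the girth conjecture would give $n^{11/8}$.

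The bound of~\cite{BDR22} is not strong enough to show that $2/5$ is the right exponent, so we also supply the upper bound needed for this.

\begin{theorem} \label{thm:upper}
If $0 < \epsilon \le 1$ and $f \ge n^{2/5+\epsilon}$, then every weighted $n$-vertex graph has an $f$-EFT $7$-spanner with $O(fn/\epsilon)$ edges, and the polynomial-time algorithm of~\cite{DR20} finds one.
\end{theorem}

So the threshold for stretch $7$ is $n^{2/5+o(1)}$, whether or not the girth conjecture holds. Theorem~\ref{thm:upper} is also incompatible with the lower bound $\Omega(f^{1/2}n^{5/4})$ conjectured in~\cite{BDR22} for $k=4$.

One might hope to treat edge faults like vertex faults, by proving an upper bound that matches~\eqref{eq:blowup} for whatever value $\gamma$ really has. It was shown in~\cite{BDR22} that such a bound for $k=7$ would imply that case of the girth conjecture. Theorem~\ref{thm:main} shows that the same obstacle appears in the very first open case.

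\begin{corollary} \label{cor:girth}
Suppose that for all $n$ and $f$, every $n$-vertex graph has an $f$-EFT $7$-spanner with $O(f \cdot \gamma(\lceil n/\sqrt f\rceil, 8) + fn)$ edges. Then $\gamma(n,8) = \Omega(n^{5/4})$.
\end{corollary}

These results fall short of answering the question of~\cite{DR20} in general. They concern a single value of the stretch, they give no new bound on $\gamma$, and they do not determine the optimal size when $f$ is polynomially below the threshold.

The main idea of the lower bound is that the graph being blown up does not need girth larger than $8$. Suppose that each vertex is replaced by $t$ copies. Cutting an edge of the base graph completely costs $t^2$ faults, but cutting it only at one particular copy $u$ costs just $t$. A cheap cut like this is usually worthless, since a path can walk from $u$ to another copy in two steps and continue from there. A path that follows an $8$-cycle, however, has already used up its stretch of $7$ and cannot afford those two steps. So with $O(t^2)$ faults we can handle all $8$-cycles through a base edge, as long as each of them uses one of $O(t)$ specified edges adjacent to it. Faults at the two endpoints were also used for stretch $3$ in~\cite{BDPW18}. Here they let us keep short cycles in the base graph.

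To build such a base graph we start from the graph $D(4,q)$ of Lazebnik and Ustimenko~\cite{LU95}. It has the density that the girth conjecture asks for, but its girth is $8$. Verstra\"ete and Williford~\cite{VW19} analyzed its $8$-cycles in order to construct dense graphs without theta subgraphs. What we need from this analysis is that the cycles satisfy \emph{linear} equations. Linear equations between small integers survive a change of modulus, so we can color the vertices modulo a much smaller prime $r$. We then add two coordinates modulo $r$ and restrict the colors to a progression-free set, in the spirit of Ruzsa and Szemer\'edi~\cite{RS78}. This forces one side of every $8$-cycle to be monochromatic, and the specified edges are simply those leading to the matching color.

\section{Notation and Preliminaries}

All graphs are simple and undirected, and $\log$ is base $2$. We write $\F_p$ for the integers modulo a prime $p$. We will use Bertrand's postulate in the form that $(x,2x]$ contains a prime for every real $x \ge 1$.

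\begin{definition}
A graph is \emph{$f$-critical} if it is its own only $f$-EFT $7$-spanner.
\end{definition}

To show that an unweighted graph $G$ is $f$-critical, it is enough to find for each edge $e = \{u,v\}$ a set $F$ of at most $f$ other edges such that $G \setminus (F \cup \{e\})$ has no $u$--$v$ path with at most $7$ edges. Disjoint unions of $f$-critical graphs are $f$-critical. So is the clique $K_{f+1}$, since we can fail the other edges at $u$.

A set $A \subseteq \F_r$ is \emph{progression-free} if $u+w = 2v$ with $u,v,w \in A$ implies $u=v=w$. Applying Behrend's construction to the integers $1,\dots,(r-1)/2$ gives the following.

\begin{theorem}[\cite{Beh46}] \label{thm:behrend}
There is a constant $c$ such that for every odd prime $r$, there is a progression-free set $A \subseteq \F_r$ with $|A| \ge r e^{-c\sqrt{\ln r}}$.
\end{theorem}

For the upper bound we need one property of the modified greedy algorithm of~\cite{DR20}. That algorithm adds an edge only after it has found a small set of edges hitting all short paths between its endpoints. For stretch $7$ this gives the following (see also~\cite{BDR22}).

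\begin{theorem}[\cite{DR20}] \label{thm:DR}
There is a polynomial-time algorithm that returns an $f$-EFT $7$-spanner $H$ of any weighted graph, with the following property. Order the edges of $H$ by the time at which they were added. Then each edge $e$ has a set $F_e$ of at most $7f$ earlier edges such that every cycle of length at most $8$ in $H$ whose latest edge is $e$ contains an edge of $F_e$.
\end{theorem}

\section{The Lower Bound}

In this section we prove Theorem~\ref{thm:main}. We first construct the base graph and describe its short cycles, and then show that its blow-up is critical.

\subsection{The Base Graph}

Let $t \ge 1$ be an integer, let $r$ be an odd prime, and let $A \subseteq \F_r$ be the set from Theorem~\ref{thm:behrend}. Choose a prime $q$ with $2rt < q \le 4rt$. Define
\[
S = \{ x \in \{0,1,\dots,rt-1\} : x \bmod r \in A \}.
\]
Each element of $A$ is the residue of exactly $t$ elements of $S$, so $|S| = t|A|$. Let $Z$ be the additive group $\F_q^3 \times \F_r^2$, and define $\phi : S \times S \to Z$ by
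\[
\phi(x,y) = \left( xy \bmod q,\ \ x^2y \bmod q,\ \ xy^2 \bmod q,\ \ xy \bmod r,\ \ x^3y \bmod r \right).
\]

\begin{definition}
The \emph{base graph} $B$ is the bipartite graph whose sides $L$ and $R$ are two copies of $S \times Z$, in which $(x,z) \in L$ is adjacent to $(y,z') \in R$ if and only if $z + z' = \phi(x,y)$. The \emph{label} of a vertex is its first coordinate, and its \emph{color} is its label modulo $r$.
\end{definition}

Every vertex has exactly one neighbor with each label. Hence $B$ is $t|A|$-regular, and every vertex has exactly $t$ neighbors of each color in $A$.

Consider a cycle of length $2j$ in $B$. Let its labels be $x_1, y_1, x_2, y_2, \dots, x_j, y_j$ in order, where the $x_i$ belong to vertices of $L$ and indices are taken modulo $j$. Set
\[
a_i = x_{i+1} - x_i \qquad\text{and}\qquad b_i = y_i - y_{i-1}.
\]
Distinct neighbors of a vertex have distinct labels, and all labels lie in $[0,q)$. So every $a_i$ and every $b_i$ is nonzero modulo $q$.

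The edges of the cycle split into two perfect matchings. Summing $\phi$ over either one gives the sum of the $Z$-coordinates of all $2j$ vertices, and thus
\[
\sum_i \phi(x_i,y_i) = \sum_i \phi(x_i, y_{i-1}) = \sum_i \phi(x_{i+1},y_i).
\]
We also have $\sum_i a_i = \sum_i b_i = 0$. The first three coordinates of $\phi$ therefore imply that for every integer polynomial $g$ of degree at most $2$,
\begin{equation} \label{eq:modq}
\sum_i b_i\, g(x_i) \equiv 0 \qquad\text{and}\qquad \sum_i a_i\, g(y_i) \equiv 0 \pmod q.
\end{equation}
The last two coordinates give
\begin{equation} \label{eq:modr}
\sum_i b_i x_i \equiv 0 \qquad\text{and}\qquad \sum_i b_i x_i^3 \equiv 0 \pmod r.
\end{equation}

The next two lemmas use only~\eqref{eq:modq}. They are essentially facts about $D(4,q)$, and credit for them belongs to~\cite{LU95,VW19}. We include short proofs.

\begin{lemma} \label{lem:girth}
The graph $B$ has no cycle of length less than $8$.
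\end{lemma}
\begin{proof}
Since $B$ is bipartite, we only need to rule out $j=2$ and $j=3$. In both cases $x_1$ is cyclically adjacent to every other $x_i$, and so differs from all of them modulo $q$. Applying~\eqref{eq:modq} with $g(X) = \prod_{i \ne 1} (X-x_i)$ gives $b_1 g(x_1) \equiv 0 \pmod q$, which is impossible.
\end{proof}

\begin{lemma} \label{lem:parallelogram}
Every $8$-cycle of $B$ satisfies $x_1 + x_3 = x_2 + x_4$ and $y_1 + y_3 = y_2 + y_4$ over the integers.
\end{lemma}
\begin{proof}
We first work in $\F_q$. Use $g(X) = (X-x_{i-1})(X-x_{i+1})$ in the first equation of~\eqref{eq:modq}, and $g(Y) = (Y-y_{i-1})(Y-y_{i+1})$ in the second. In each sum only the terms with indices $i$ and $i+2$ remain, and we get
\[
a_{i-1} b_i a_i = - a_{i+1} b_{i+2} a_{i+2}
\qquad\text{and}\qquad
b_i a_i b_{i+1} = - b_{i+2} a_{i+2} b_{i+3}.
\]
Let $(\tau_1,\dots,\tau_8) = (b_1,a_1,b_2,a_2,b_3,a_3,b_4,a_4)$, with indices modulo $8$, and let $\mu_h = \tau_{h+4}/\tau_h$. The equations above say exactly that
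\[
\mu_{h-1}\mu_h\mu_{h+1} = -1 \qquad \text{for all } h.
\]
Comparing two consecutive equations shows that $\mu_{h+3} = \mu_h$. So the sequence $\mu_h$ has both period $3$ and period $8$, and is therefore equal to some constant $\mu$. Now $\mu^3 = -1$ and $\mu^2 = \mu_h \mu_{h+4} = 1$, so $\mu = -1$.

In particular $a_1 + a_3 \equiv b_1 + b_3 \equiv 0 \pmod q$, which gives the two claimed equations modulo $q$. Both sides of each equation are integers in $[0,2rt) \subseteq [0,q)$, so the equations hold over the integers.
\end{proof}

Because these equations hold over the integers, they also hold modulo $r$. This lets us prove the key property of the base graph.

\begin{lemma} \label{lem:mono}
In every $8$-cycle of $B$, either the four vertices in $L$ have the same color, or the four vertices in $R$ have the same color.
\end{lemma}
\begin{proof}
We work in $\F_r$, where all $x_i$ and $y_i$ lie in $A$. By Lemma~\ref{lem:parallelogram} we have $b_3 = -b_1$ and $b_4 = -b_2$. Since $r$ is odd, the same lemma lets us write
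\[
x_1 = s + p, \qquad x_3 = s - p, \qquad x_2 = s + m, \qquad x_4 = s - m.
\]
If $p = 0$ then $x_2 + x_4 = 2x_1$. Since $A$ is progression-free, all four $x_i$ are then equal and we are done. The case $m=0$ is symmetric. So assume that $p$ and $m$ are both nonzero.

After dividing by $2$, the two equations in~\eqref{eq:modr} become
\[
b_1 p + b_2 m = 0 \qquad\text{and}\qquad 3s^2 (b_1 p + b_2 m) + b_1 p^3 + b_2 m^3 = 0.
\]
Together they give $b_1 p\,(p^2 - m^2) = 0$. If $b_1 = 0$ then also $b_2 = 0$, so all four $y_i$ are equal and we are done.

It remains to rule out $b_1 \neq 0$. In this case $p = \pm m$, and so $b_2 = \pm b_1$. If $b_2 = b_1$, then $y_4, y_1, y_2$ is a progression in $A$ with nonzero difference. If $b_2 = -b_1$, then $b_2 = b_3$, and $y_1, y_2, y_3$ is such a progression. Both contradict the choice of $A$.
\end{proof}

\subsection{The Blow-Up}

Let $G$ be the graph obtained from $B$ by replacing each vertex with $t$ copies, and each edge with the complete bipartite graph between the copies of its endpoints. Copies inherit their colors. Then $G$ is $t^2|A|$-regular, and its number of vertices is
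\begin{equation} \label{eq:size}
N = 2t \cdot |S| \cdot q^3 r^2 \le 2t \cdot tr \cdot (4rt)^3 \cdot r^2 = 128\, t^5 r^6.
\end{equation}

\begin{lemma} \label{lem:critical}
The graph $G$ is $f$-critical for every $f \ge 3(t^2-1)$.
\end{lemma}
\begin{proof}
Let $e = \{u,v\}$ be an edge of $G$, where $u$ is a copy of $U \in L$ and $v$ is a copy of $V \in R$. Let $F$ consist of the following edges, not including $e$ itself:
\begin{enumerate}[(i)]
\item the edges between copies of $U$ and copies of $V$;
\item the edges from $u$ to vertices with the same color as $v$;
\item the edges from $v$ to vertices with the same color as $u$.
\end{enumerate}
A base vertex has $t$ neighbors of each color in $A$, and each of them has $t$ copies. So each group has $t^2-1$ edges, and $|F| \le f$.

Suppose that $G \setminus (F \cup \{e\})$ has a $u$--$v$ path $P$ with at most $7$ edges. Replacing each copy by its base vertex turns $P$ into a walk $W$ from $U$ to $V$ in $B$. By~(i), this walk does not use the edge $\{U,V\}$. Hence $W$ contains a $U$--$V$ path that forms a cycle $C$ together with $\{U,V\}$, and $C$ has length at most $8$.

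By Lemma~\ref{lem:girth}, the length of $C$ is exactly $8$. So the path has $7$ edges, which means that it is all of $W$. In particular, every vertex of $P$ is a copy of a vertex of $C$.

Now apply Lemma~\ref{lem:mono} to $C$. If its vertices in $R$ all have the same color, then the second vertex of $P$ has the color of $v$, and the first edge of $P$ is in group~(ii). Otherwise its vertices in $L$ all have the same color, and the last edge of $P$ is in group~(iii). Either way $P$ uses an edge of $F$, which is a contradiction.
\end{proof}

All that is left is to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypotheses imply that $\lambda \ge 1$ and $n \ge f+1$. If $\lambda < 12^6$ then the claimed bound is $\Omega(fn)$, and disjoint copies of $K_{f+1}$ achieve it. So assume that $\lambda \ge 12^6$.

Let $t = \lfloor \sqrt{f/3+1} \rfloor$. Then $3(t^2-1) \le f$ and $f/12 \le t^2 \le f$. Let $r$ be a prime with $\lambda^{1/6}/6 < r \le \lambda^{1/6}/3$. This prime is odd, since $\lambda^{1/6}/6 \ge 2$. By~\eqref{eq:size},
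\[
N \le 128 \cdot f^{5/2} \cdot \lambda / 3^6 \le n.
\]
Take $\lfloor n/N \rfloor$ disjoint copies of $G$, and add isolated vertices until there are $n$ vertices. By Lemma~\ref{lem:critical}, the resulting graph is $f$-critical. At least $n/2$ of its vertices have degree $t^2 |A|$, so its number of edges is at least
\[
\frac{n\, t^2 |A|}{4} \ge \frac{fn}{48} \cdot r e^{-c \sqrt{\ln r}} = \Omega\left( fn \cdot \lambda^{1/6} e^{-c\sqrt{\ln\lambda}} \right). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:girth}]
Let $C$ be the constant hidden in the assumed upper bound. Fix an integer $\lambda$ that is large enough for Theorem~\ref{thm:main} to give at least $2Cfn$ edges. For any integer $j \ge 1$, set $f = j^2$ and $n = \lambda j^5$. Comparing the two bounds gives $\gamma(\lambda j^4, 8) \ge \lambda j^5$. The corollary follows because $\lambda$ is a constant and $\gamma$ is nondecreasing in its first argument.
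\end{proof}

\section{The Upper Bound}

We now prove Theorem~\ref{thm:upper}. We follow the path-counting strategy of~\cite{BDR22}, and use entropy to gain an extra factor of $\sqrt f$ in the count of $4$-edge paths.

Let $H$ be the spanner from Theorem~\ref{thm:DR}. Say that two edges $e$ and $e'$ \emph{conflict} if $e' \in F_e$ or $e \in F_{e'}$. There are at most $7f|E(H)|$ conflicting pairs, so at most half of the edges conflict with more than $g = 28f$ others. Delete those edges, and let $H'$ be what remains. In $H'$ each edge conflicts with at most $g$ others. Moreover, the latest edge of every cycle of length at most $8$ conflicts with another edge of that cycle.

\begin{definition}
A walk in $H'$ is \emph{clean} if it repeats no vertex and no two of its edges conflict. Its \emph{peak} is its latest edge.
\end{definition}

The following lemma is a version of the dispersion argument of~\cite{BDR22}.

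\begin{lemma} \label{lem:peaks}
For any vertices $u$ and $v$, the clean $u$--$v$ walks with at most $4$ edges have at most $4g+1$ distinct peaks.
\end{lemma}
\begin{proof}
Among these walks, let $P$ be one whose peak is earliest. Let $P'$ be one with a different peak $e'$. Then $e'$ is later than every edge of $P$, so it does not lie on $P$. Hence $P \cup P'$ contains a cycle through $e'$. This cycle has length at most $8$ and its latest edge is $e'$, so $e'$ conflicts with one of its other edges. That edge is not on $P'$, because $P'$ is clean. So $e'$ conflicts with an edge of $P$, and there are at most $4g$ edges that do.
\end{proof}

\begin{lemma} \label{lem:count}
Let $D = \lfloor |E(H')|/(4n) \rfloor$. If $D \ge 1$, then $4D^4 \le (20g)^{3/2}\, n^{1+54g/D}$.
\end{lemma}
\begin{proof}
For each vertex $v$, let $\Early(v)$ be the set of the $D$ earliest edges of $H'$ at $v$, or all of them if there are fewer. Let $E_1$ be the set of edges of $H'$ that lie in no set $\Early(v)$. In the same way, let $\Late(v)$ be the set of the $D$ latest edges of $E_1$ at $v$, and let $E_2$ be the set of edges of $E_1$ that lie in no set $\Late(v)$. Then $|E_2| \ge |E(H')| - 2nD \ge 2nD$. For an edge $e$ with endpoint $v$, we have the following.
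\begin{itemize}
\item If $e \in E_1$, then $\Early(v)$ has exactly $D$ edges, all earlier than $e$.
\item If $e \in E_2$, then $\Late(v)$ has exactly $D$ edges, all later than $e$.
\end{itemize}

Choose a uniformly random edge of $E_2$ and a uniformly random orientation $(X_1,X_2)$ of it. Then take the following four steps, each along a uniformly random edge of the indicated set and using fresh randomness:
\begin{itemize}
\item from $X_1$ to $X_0$ along $\Early(X_1)$, and from $X_2$ to $Y$ along $\Early(X_2)$;
\item from $X_2$ to $X_3$ along $\Late(X_2)$, and from $X_3$ to $X_4$ along $\Early(X_3)$.
\end{itemize}
The walk $W = (X_0,X_1,X_2,Y)$ has peak $\{X_1,X_2\}$, and the walk $W' = (X_0,X_1,X_2,X_3,X_4)$ has peak $\{X_2,X_3\}$.

Each of the two walks is built from its starting edge in at most three steps. In each step, at most $3g$ of the $D$ choices conflict with an edge already on the walk, and at most $3$ lead to a vertex already on it. So each walk fails to be clean with probability at most $\delta = 18g/D$.

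Let $\Ent$ denote Shannon entropy. Revealing whether a walk is clean costs at most one bit. If it is clean, then by Lemma~\ref{lem:peaks} its endpoints leave at most $2(4g+1)$ possibilities for its oriented peak. If it is not, there are at most $n^2$. Setting $h = \log(20g) + 2\delta \log n$, we get
\begin{equation} \label{eq:peakentropy}
\Ent(X_1,X_2 \mid X_0,Y) \le h \qquad\text{and}\qquad \Ent(X_2,X_3 \mid X_0,X_4) \le h.
\end{equation}

The walk $W$ is a Markov chain, and it has the same distribution as its reverse. Therefore
\begin{align*}
\Ent(X_1,X_2 \mid X_0,Y) &= \Ent(X_1 \mid X_0,Y) + \Ent(X_2 \mid X_0,X_1,Y) \\
&\ge \Ent(X_1 \mid X_0,X_2,Y) + \Ent(X_2 \mid X_0,X_1,Y) \\
&= \Ent(X_1 \mid X_0,X_2) + \Ent(X_2 \mid X_1,Y) \\
&= 2\,\Ent(X_1 \mid X_0,X_2).
\end{align*}
By~\eqref{eq:peakentropy}, this implies that $\Ent(X_1 \mid X_0,X_2) \le h/2$.

Finally, $W'$ is uniformly distributed over $2|E_2| D^3 \ge 4nD^4$ walks. Hence
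\begin{align*}
\log(4nD^4) \le \Ent(W') &\le \Ent(X_0,X_4) + \Ent(X_2,X_3 \mid X_0,X_4) + \Ent(X_1 \mid X_0,X_2) \\
&\le 2\log n + 3h/2.
\end{align*}
Substituting the values of $h$ and $\delta$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $K = D/g$. Since $|E(H)| \le 2|E(H')| < 8n(D+1) = O((K+1)fn)$, we just need to show that $K = O(1/\epsilon)$. We may assume that $D \ge 1$. Lemma~\ref{lem:count} and the fact that $g \ge f$ give
\begin{equation} \label{eq:K}
K^4 \le 23\, \lambda\, n^{54/K}.
\end{equation}
By assumption $\lambda \le n^{-5\epsilon/2}$. So if $K > 22/\epsilon$, then the right side of~\eqref{eq:K} is at most $23$, which is impossible. Thus $K \le 22/\epsilon$, as required.
\end{proof}

\section{Conclusion and Future Work}

We showed that for stretch $7$, the number of edge faults at which $O(fn)$ edges become sufficient is $n^{2/5+o(1)}$. The lower bound does not depend on the girth conjecture, even though the corresponding case of the conjecture is open and may be false.

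The most immediate question is the optimal size below the threshold. Inequality~\eqref{eq:K} implies that $K = O(\lambda^{1/4} + \log n)$ for every $f$, so the optimal size lies between $fn \lambda^{1/6-o(1)}$ and $O(fn(\lambda^{1/4} + \log n))$. Apart from the subpolynomial loss in Theorem~\ref{thm:behrend}, the gap comes entirely from the two coordinates that we added modulo $r$. Is there a cheaper way to make one side of every $8$-cycle monochromatic?

It would also be interesting to handle larger stretch. The proof of Lemma~\ref{lem:critical} works for any $k$, given a regular base graph of girth $2k$ with evenly distributed colors in which every $2k$-cycle has a monochromatic side. For $k=6$, generalized hexagons have the right girth and are denser than necessary. Do they have small covers with this property?

\end{document}
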